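\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Exact multiplicity of positive solutions and uniqueness of ground states
for combined power-type scalar field equations with the Sobolev critical exponent
in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive solutions of $-\Delta u+\omega u=u^{p}+u^{5}$ in $\R^{3}$ for every
$1<p\le 2$ and every frequency $\omega>0$. Up to translations there are exactly two below a
threshold $\omega_{*}$, exactly one at $\omega_{*}$, and none above it
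(see Theorem \ref{thm-count}). For these exponents this confirms the diagram suggested by the
computations of D\'avila, del Pino and Guerra. A count at all frequencies was previously known
only for $p$ sufficiently close to $3$. We also show that the ground state is unique and
nondegenerate whenever it exists, and that ground states disappear strictly before positive
solutions do (see Theorem \ref{thm-gs}). The proof involves no small parameter: we show that
the curve of solutions turns in the same direction at every degenerate solution.
\end{abstract}

\section{Introduction}

This paper is concerned with the number of positive solutions $u\in H^{1}(\R^{3})$ of
\begin{equation}\label{sp}
-\Delta u+\omega u-|u|^{p-1}u-|u|^{4}u=0\quad\mbox{in $\R^{3}$},
\end{equation}
where $\omega>0$ and $1<p<3$. They are the profiles of the standing waves $e^{i\omega t}u(x)$
of the energy-critical Schr\"odinger equation with a focusing subcritical perturbation.
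By \cite{GNN}, each of them is a translate of a radial function with $u'(r)<0$ for $r>0$.
A positive solution is called \emph{nondegenerate} if the kernel of
\[
L:=-\Delta+\omega-pu^{p-1}-5u^{4}
\]
is spanned by $\partial_{1}u,\partial_{2}u,\partial_{3}u$, or equivalently if it contains no
nonzero radial function. The number of negative eigenvalues of $L$ is the \emph{Morse index}
of $u$. A \emph{ground state} is a minimizer of the action
\[
\mathcal{S}_{\omega}(u):=\frac12\|\nabla u\|_{L^{2}}^{2}+\frac{\omega}{2}\|u\|_{L^{2}}^{2}
-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac16\|u\|_{L^{6}}^{6}
\]
among all nonzero $u\in H^{1}(\R^{3})$ with
$\mathcal{N}_{\omega}(u):=\langle\mathcal{S}_{\omega}'(u),u\rangle=0$.

Both existence and uniqueness fail for \eqref{sp}. Akahori, Ibrahim, Kikuchi and Nawa
\cite[Theorems 1.1 and 1.2]{AIKN} found $\omega_{c}\in(0,\infty)$ such that a ground state
exists if and only if $\omega\le\omega_{c}$; see also Wei and Wu \cite{WW}.
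D\'avila, del Pino and Guerra \cite{DPG} discovered that positive solutions need not be unique
when the exponent $5$ is slightly lowered. For the critical equation, their numerical
computations suggest that the positive solutions form one curve with a single turning point.
Wei and Wu \cite{WW} constructed two positive solutions for small $\omega$, and
Akahori, Ibrahim, Kikuchi, Shibata and Wei \cite{AIKSW} proved that there are exactly two for
small $\omega$. Recently, Song and Zou showed that the solutions do form one curve.

\begin{theoremA}[{\cite[Theorems 1.1 and 1.3, and the paragraph preceding the latter]{SZ}}]
Assume $1<p<3$.
\begin{enumerate}
\item[\rm (i)] For each $\alpha>0$ there is exactly one pair $(\ell(\alpha),u_{\alpha})$ such
that $\ell(\alpha)>0$ and $u_{\alpha}$ is a positive radial $H^{1}$-solution of \eqref{sp} with
$\omega=\ell(\alpha)$ and $u_{\alpha}(0)=\alpha$. The function $\ell$ is of class $C^{1}$ and
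tends to $0$ both as $\alpha\to0$ and as $\alpha\to\infty$.
\item[\rm (ii)] The solution $u_{\alpha}$ is degenerate if and only if $\ell'(\alpha)=0$. Its
Morse index is one if $\ell'(\alpha)\ge0$ and two if $\ell'(\alpha)<0$.
\end{enumerate}
\end{theoremA}

What remains is to decide how many times the curve turns. By \cite[Theorem 1.5]{SZ}, it turns
exactly once if $3-\delta<p<3$ for some small $\delta>0$. In that regime the degenerate
solutions concentrate, and they can be expanded around the Talenti function. For a fixed $p$
away from $3$ no such expansion is available. Our first result settles the question on the
whole interval $1<p\le2$, which includes the quadratic--quintic equation.

\begin{theorem}\label{thm-count}
Assume $1<p\le2$. Then there exists $\omega_{*}>0$ such that the following holds, solutions
being counted up to translations.
\begin{enumerate}
\item[\rm (i)] If $0<\omega<\omega_{*}$, then \eqref{sp} has exactly two positive solutions
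$u_{\omega}^{-}$ and $u_{\omega}^{+}$, which we take radial with
$u_{\omega}^{-}(0)<u_{\omega}^{+}(0)$. Both are nondegenerate, and their Morse indices are one
and two, respectively. Moreover, $u_{\omega}^{-}(0)$ is strictly increasing and
$u_{\omega}^{+}(0)$ is strictly decreasing in $\omega$.
\item[\rm (ii)] If $\omega=\omega_{*}$, then \eqref{sp} has exactly one positive solution. It is
degenerate, and the two branches meet there in a quadratic fold.
\item[\rm (iii)] If $\omega>\omega_{*}$, then \eqref{sp} has no positive solution.
\end{enumerate}
\end{theorem}

Our second result locates the ground states of \cite{AIKN} on this diagram.

\begin{theorem}\label{thm-gs}
Assume $1<p\le2$. Then $\omega_{c}<\omega_{*}$. For every $0<\omega\le\omega_{c}$, the ground
states are exactly the functions $e^{i\theta}u_{\omega}^{-}(\cdot-x_{0})$ with $\theta\in\R$
and $x_{0}\in\R^{3}$.
\end{theorem}

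\begin{remark}
We do not settle the case $2<p\le3-\delta$. The identities of Section \ref{sec-pre} hold for
all $1<p<3$, but our estimates rely on the inequality in \eqref{eq-J}, which requires $p\le2$.
\end{remark}

\begin{remark}
Theorem \ref{thm-count} holds, with the same proof, if $u^{p}$ is replaced by a finite sum
$\sum_{i}c_{i}u^{p_{i}}$ with $c_{i}>0$ and $1<p_{i}\le2$. Theorem A is proved in \cite{SZ} for
such sums. The functions $k$, $M$ and $J$ below become sums over $i$, while the monotonicity of
$k/r^{2}$ and $M/r^{2}$ and the inequality in \eqref{eq-J} are preserved.
\end{remark}

Let us describe the proof. At a degenerate solution, the direction of turning is decided by an
integral which is cubic in the kernel element. This goes back to Crandall and Rabinowitz
\cite{CR}, and it underlies the exact multiplicity results of Korman, Li and Ouyang \cite{KLO}
and of Ouyang and Shi \cite{OS}. In our problem the kernel element changes sign, and the
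corresponding integral vanishes at the Talenti function, so that its sign results from a
cancellation. We pass to variables in which this cancellation is explicit
(Lemma \ref{lem-id}). The remaining negative part of the integrand is controlled by a barrier
for a Riccati equation (Proposition \ref{prop-bar}) and absorbed by an exact derivative.

Two of our variables come from classical tools of radial uniqueness theory. The function $\e$ is
a Pohozaev function in the spirit of Erbe and Tang \cite{ET}. The function $\psi$ is the
Wronskian with $u'$, a linear form of the separation argument of Peletier and Serrin \cite{PS};
conjugation by $u'$ is also used in \cite{SZ}.

In Section \ref{sec-turn} we determine the sign of the cubic integral, assuming the barrier.
Theorems \ref{thm-count} and \ref{thm-gs} are proved in Sections \ref{sec-count} and
\ref{sec-gs}. The barrier is established in Section \ref{sec-bar} and Appendix \ref{app}.

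\medskip
\noindent{\bf Notation and auxiliary results.}

\noindent{\rm (i)} We put $g(s):=s^{5}+s^{p}-\omega s$, so that a positive radial solution
satisfies $u''+\frac2ru'+g(u)=0$.

\noindent{\rm (ii)} Functions of $r>0$ are also regarded as functions of $t=\log r\in\R$. A dot
denotes $\frac{d}{dt}=r\frac{d}{dr}$.

\noindent{\rm (iii)} We use the following standard facts. A positive radial solution $u$ and a
radial $\phi\in\ker L$ are smooth even functions of $r$, and $u''(0)<0$. They decay
exponentially together with their derivatives, $u'/u\to-\sqrt{\omega}$ as $r\to\infty$, and
$|\phi|\le Cu$.

\section{Direction of turning}\label{sec-turn}

Let $u$ be a degenerate positive radial solution, and let $\phi$ be the radial element of
$\ker L$ with $\phi(0)=1$. By Theorem A (ii), zero is the second radial eigenvalue of $L$.
Hence $\phi$ changes sign exactly once. Both main results rest on the following theorem.

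\begin{theorem}\label{thm-cubic}
Assume $1<p\le2$. Then
\[
I:=\int_{0}^{\infty}g''(u)\,\phi^{3}\,r^{2}\,dr>0 .
\]
\end{theorem}

\subsection{Preliminaries}\label{sec-pre}

We attach to $u$ the functions
\[
X:=-\frac{ru'}{u},\qquad f:=-\frac{r\,g(u)}{3u'},\qquad y:=1-f,\qquad \e:=X-y,
\]
\[
k:=r^{2}\big\{(5-p)u^{p-1}-4\omega\big\},\qquad
M:=r^{2}\big\{(p-1)u^{p-1}+4u^{4}\big\}.
\]
They are smooth and even in $r$, and $f=1$ at $r=0$. Note that $ru''/u'=3f-2$,
$r^{2}g'(u)=15Xf-k$ and $M=12Xf-k$. The equation for $u$ gives
\begin{equation}\label{eq-Xf}
\dot X=X(2f+\e),\qquad \dot f=-2yf-5\e f+\frac{k}{3}.
\end{equation}

\begin{lemma}\label{lem-u}
We have $0<\e\le2y$ and $\Lambda:=(X-1)^{2}+3Xf>0$ for all $t\in\R$.
\end{lemma}

\begin{proof}
It follows from \eqref{eq-Xf} that
\begin{equation}\label{three}
\begin{gathered}
\frac{d}{dt}\big(ru^{2}X\e\big)=\frac13ru^{2}Xk,\qquad
\frac{d}{dt}\big(u^{2}\Lambda\big)=-u^{2}XM,\\
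\frac{d}{dt}\big(ru^{2}X(\e-2y)\big)=ru^{2}X(2X-M).
\end{gathered}
\end{equation}
The function $ru^{2}X\e$ vanishes at $t=\pm\infty$, and $k/r^{2}$ is strictly decreasing. Hence
$k$ changes sign once, from positive to negative, and $\e>0$. The function $u^{2}\Lambda$
decreases strictly to $0$, so $\Lambda>0$.

The bound $\e\le2y$ is the inequality (2.8) of \cite{LYY}, whose proof we recall. If it fails,
then $ru^{2}X(\e-2y)$ has a positive maximum at some $t_{0}$. Since
$\frac{d}{dt}(X/r^{2})=(\e-2y)X/r^{2}$ and $M/r^{2}$ decreases, the function $(2X-M)/r^{2}$ is
strictly increasing near $t_{0}$. It vanishes at $t_{0}$, so \eqref{three} makes $t_{0}$ a strict
local minimum. This is a contradiction.
\end{proof}

We may therefore define
\[
\kappa:=\frac{k}{3\e},\qquad z:=\kappa-5f,\qquad
J:=\frac{(p-1)(5-p)\,Xr^{2}u^{p-1}}{3\e}>0 .
\]
By \eqref{three}, $\e/r^{2}$ has a positive limit at $r=0$ and $\kappa\to5$ there. Thus
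$y$, $\e$, $z$ and $J$ are all $O(r^{2})$ as $r\to0$. From \eqref{eq-Xf} and
$\dot k=2k-3\e J$ we obtain
\begin{equation}\label{sys}
\begin{aligned}
\dot f&=-\dot y=-2yf+\e z, &\qquad \dot\e&=\e(1+f+z+\e),\\
\dot\kappa&=\kappa(y-z-\e)-J, & \dot z&=15yf+z(y-5f-z)-\e(5f+6z)-J .
\end{aligned}
\end{equation}
Moreover, since $p\le2$,
\begin{equation}\label{eq-J}
\dot J=J\big\{1+f-z-(p-1)X\big\}\ge J(2f-z-\e).
\end{equation}

Next, we turn to the kernel element. Put $\psi:=(3f-2)\phi-r\phi'$, so that $\psi(0)=1$. We have
\[
r|u'|\psi=r^{2}(u'\phi'-u''\phi),\qquad \big(r|u'|\psi\big)'=2|u'|\phi .
\]
Since $\phi$ changes sign once and $r|u'|\psi$ vanishes at $r=0$ and at infinity, $\psi$ is
positive. The pair $(\phi,\psi)$ solves
\begin{equation}\label{lin}
\dot\phi=(3f-2)\phi-\psi,\qquad \dot\psi=2\phi+(1-3f)\psi .
\end{equation}
We define $n$ by $\dot\psi=-(X+3n)\psi$, that is,
\begin{equation}\label{def-n}
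\frac{2\phi}{\psi}=3f-1-X-3n ,
\end{equation}
and we put
\[
a:=f-n,\qquad d:=\e-n,\qquad V:=-\frac{n}{\e},\qquad \rho:=\frac{\psi^{3}}{|u'|}.
\]
Then $X=1-a+d$. As $r\to0$ we have $n=O(r^{2})$, so $V$ stays bounded. Differentiating
\eqref{def-n} with the help of \eqref{sys} and \eqref{lin}, we find
\begin{equation}\label{eq-n}
\dot n=\e(z-f)+n(2X-1+3n).
\end{equation}
Consequently,
\begin{equation}\label{eq-V}
\dot V=f-z-V(3f+z)+\e V(1-3V),
\end{equation}
\begin{equation}\label{eq-ad}
\begin{gathered}
\dot a=-2a(1-a)+n(7a-3)+d(a-n),\qquad \dot d=4an+d(1+2a+d+2n),\\
\dot\rho=-(1+3d+12n)\rho .
\end{gathered}
\end{equation}
Since $g(u)/u$ is strictly decreasing in $r$, the function $f$ has exactly one zero $T_{0}$. It
is positive for $t<T_{0}$ and negative for $t>T_{0}$.

\begin{lemma}\label{lem-phi}
We have $2a+d>0$ and $d>0$ on $\R$, and $n>0$ on $[T_{0},\infty)$.
\end{lemma}

\begin{proof}
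By \eqref{def-n}, $(2a+d)\psi=2(\phi+X\psi)$. By \eqref{eq-Xf} and \eqref{lin},
\[
\frac{d}{dt}\Big\{\frac{ru}{X}(\phi+X\psi)\Big\}=-\frac{ru}{X}\Lambda\psi<0 .
\]
The function in braces tends to $0$ as $t\to\infty$, so $2a+d>0$. Next,
\[
\frac{d}{dt}(ru\psi d)=ru\psi\,\e\,\{2(2a+d)-3d\}.
\]
Thus $ru\psi d$ vanishes at $t=-\infty$ and has a positive derivative wherever $d\le0$. Hence
$d>0$. Finally, $\frac{d}{dt}(ru\psi n)=ru\psi\,\e(z-f)$, and Lemma \ref{lem-u} gives
\[
3\e(z-f)=6f(2y-\e)-M<0\quad\mbox{on $[T_{0},\infty)$}.
\]
So $ru\psi n$ decreases strictly to $0$ on this interval.
\end{proof}

\begin{lemma}\label{lem-id}
We have
\begin{equation}\label{id}
I=\frac32\int_{\R}\rho\,(2a+d)(d+6n)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y:=3f$, $\Theta:=r^{2}g'(u)$ and $m_{j}:=\phi^{3-j}\psi^{j}/|u'|$. Then
$\dot Y=Y(3-Y)-\Theta$, $\dot X=X(X+Y-1)$ and $r^{3}g''(u)\phi^{3}=(2\Theta-\dot\Theta)m_{0}$.
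By \eqref{lin},
\[
\dot m_{0}=(2Y-4)m_{0}-3m_{1},\qquad \dot m_{1}=2m_{0}-m_{1}-2m_{2},
\]
\[
\frac{d}{dt}(Xm_{3})=X\big\{6m_{2}+(4+X-3Y)m_{3}\big\}.
\]
Hence $H:=(\Theta+Y^{2}-2Y+2)m_{0}+(4-3Y)m_{1}-2Xm_{3}$ satisfies
\begin{align*}
r^{3}g''(u)\phi^{3}+\dot H
&=2(3Y-4)m_{2}-10m_{1}-2X\big\{6m_{2}+(4+X-3Y)m_{3}\big\}\\
&=\frac{2\psi}{|u'|}\,(\phi+X\psi)\big\{(3Y-4-X)\psi-5\phi\big\}.
\end{align*}
By \eqref{def-n}, the last expression equals $\frac32\rho(2a+d)(d+6n)$. The function $|u'|H$ is
smooth and even in $r$ and equals $5-5=0$ at $r=0$, so $H=O(r)$ there. Since $H$ decays
exponentially as $r\to\infty$, integration in $t$ gives \eqref{id}.
\end{proof}

The integrand in \eqref{id} is positive where $n\ge0$. To control it where $n<0$, we introduce
\begin{equation}\label{def-B}
b:=4+6f,\qquad K:=15+7y^{2},\qquad B:=b(z-f)+15f^{2}-KV .
\end{equation}

\begin{proposition}\label{prop-bar}
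Assume $1<p\le2$. At every point where $n<0$ we have
\[
0<f<1,\qquad 0\le4z\le5(1-3V),\qquad B\ge-7\e .
\]
\end{proposition}

The proof is given in Section \ref{sec-bar}.

\subsection{Proof of Theorem \ref{thm-cubic}}

\begin{proof}[Proof of Theorem \ref{thm-cubic}]
Define a locally Lipschitz function of $t$ by
\[
\Psi:=\begin{cases}
5ad(1+a+d)+4a(2+3a)\min\{n,0\}&\mbox{if $a>0$},\\
0&\mbox{if $a\le0$}.
\end{cases}
\]
We have $\rho\Psi=O(r)$ as $r\to0$. By Lemma \ref{lem-phi}, $a<0$ on $[T_{0},\infty)$, so
$\Psi=0$ there. Hence \eqref{eq-ad} and \eqref{id} give
\[
I=\frac{3}{10}\int_{\R}\rho E\,dt,\qquad
E:=5(2a+d)(d+6n)+\dot\Psi-(1+3d+12n)\Psi .
\]
Since $E>0$ on $(T_{0},\infty)$, it suffices to show that $E\ge0$ almost everywhere.

\smallskip
\noindent{\bf Step 1.} Consider the set where $a\le0$. If $n<0$, then $f>0$ and $a=f-n>0$.
Thus $n\ge0$ on this set, and $E=5(2a+d)(d+6n)>0$ almost everywhere on it.

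\smallskip
\noindent{\bf Step 2.} Consider the set where $a>0$ and $n\ge0$. By \eqref{eq-ad}, almost
everywhere on it,
\[
\frac{E}{5}=6a^{3}d+(1-2a+6a^{2})d^{2}
+n\big\{4a(3+a+a^{2})+d(3-9a+12a^{2})-d^{2}(4+3a+d)\big\}.
\]
We have $12a-9ad\ge-2ad^{2}$ and $3d\ge6d^{2}-3d^{3}$. Hence the expression in braces is at
least $d^{2}(2-5a-4d)$. The bound $\e\le2y$ reads $2a+d+3n\le2$, so that $2-5a-4d\ge12n-6$.
Therefore
\[
\frac{E}{5}\ge d^{2}\big\{1-2a+6a^{2}+n(12n-6)\big\}\ge d^{2}\Big(\frac56-\frac34\Big)>0 .
\]

\smallskip
\noindent{\bf Step 3.} Consider the set where $n<0$. By Proposition \ref{prop-bar},
$0<V\le\frac13$. Also $a=f+\e V$ satisfies $0<f<a\le f+\frac23y<1$. Using \eqref{eq-n} and
\eqref{eq-ad}, we find that $E$ is the sum of its expression in Step 2 and of
\[
4\big\{a(2+3a)\e(z-f)-2an(2+6a-3a^{2})+3a^{2}dn+(15a^{2}-22a-6)n^{2}-(2+6a)dn^{2}\big\}.
\]
Substituting $n=-\e V$, $d=\e(1+V)$ and $f=a-\e V$, we obtain
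\begin{align*}
E&=2a\e(B+7\e)+\e^{2}\big\{q(V)+12azV\big\}\\
&\quad+\e^{3}V\big\{5(1+V)^{2}(4+3a+d)-8(1+3a)V(1+V)-2aV(9-7V)\big\},
\end{align*}
where
\[
q(V):=5-24a+30a^{2}+q_{1}V-q_{2}V^{2},\quad q_{1}:=-5+25a+36a^{2},\quad q_{2}:=34+25a+10a^{2}.
\]
The factor multiplying $\e^{3}V$ is at least $(1+V)\{20+15a+(12-9a)V\}-18aV\ge20$. In view of
Proposition \ref{prop-bar}, it remains to prove
\begin{equation}\label{goal}
q(V)+20\e V\ge0 .
\end{equation}
The function $q$ is concave, and $q(0)>0$ because $24^{2}<4\cdot5\cdot30$. If $a\ge\frac12$,
then $9q(\frac13)=368a^{2}-166a-4>0$, and \eqref{goal} follows.

Let $a<\frac12$. Inserting $z\le\frac54(1-3V)$ into $B\ge-7\e$, we get
\[
\Big(37+\frac{17}{2}f+7f^{2}\Big)V\le5+\frac72f+9f^{2}+7\e .
\]
For $0<f<\frac12$ one has $7(5+\frac72f+9f^{2})\le(1+f)(37+\frac{17}2f+7f^{2})$. Since $f<a$,
it follows that
\begin{equation}\label{V0}
V\le V_{0}+\frac{7}{37}\e,\qquad V_{0}:=\frac{1+a}{7}.
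\end{equation}
Using $207a^{3}-10a^{4}\ge192a^{3}\ge96a^{2}-12a$, we see that
\[
49\,q(V_{0})=176-1129a+1803a^{2}+207a^{3}-10a^{4}\ge176-1141a+1899a^{2}>0,
\]
the discriminant being negative. By concavity, \eqref{goal} holds if $V\le V_{0}$. If
$V_{0}<V\le\frac13$, then $q_{1}\ge25a-35V$ and $2q_{2}V\le68V+20a$. Hence
\[
q(V)\ge q(V_{0})+(V-V_{0})(q_{1}-2q_{2}V)\ge-103\,V(V-V_{0}).
\]
On the other hand, \eqref{V0} gives $20\e V\ge\frac{740}{7}V(V-V_{0})$, and
$\frac{740}{7}>103$. This proves \eqref{goal}, and with it the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm-count}}\label{sec-count}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Let $\alpha_{0}$ be any critical point of $\ell$. Put $u:=u_{\alpha_{0}}$ and
$\omega_{0}:=\ell(\alpha_{0})$, and let $\phi$ be as in Section \ref{sec-turn}. In this section
and the next, integrals are taken over $\R^{3}$.

\smallskip
\noindent{\bf Step 1.} We claim that
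\begin{equation}\label{uphi}
\int u\phi<0 .
\end{equation}
The function $m:=(p-1)u^{p-1}+4u^{4}$ is positive and strictly decreasing, and $Lu=-mu$. Hence
$\int mu\phi=0$. If $r_{0}$ is the zero of $\phi$, then
$-m(r_{0})\int u\phi=\int(m-m(r_{0}))u\phi>0$.

\smallskip
\noindent{\bf Step 2.} We show that $\alpha_{0}$ is a strict local maximum of $\ell$. The map
$(\omega,w)\mapsto-\Delta w+\omega w-w_{+}^{p}-w_{+}^{5}$ is of class $C^{1}$ from
$\R\times H^{2}_{\rm rad}$ to $L^{2}_{\rm rad}$. By \eqref{uphi}, its derivative at
$(\omega_{0},u)$ is onto, and its kernel is spanned by $(0,\phi)$. The implicit function theorem
yields a $C^{1}$ curve of zeros $(\omega(s),w_{s})$ with
\[
\omega(s)=\omega_{0}+o(s),\qquad w_{s}=u+s\phi+o(s)\quad\mbox{in $H^{2}(\R^{3})$}.
\]
Each $w_{s}$ is positive by the maximum principle. Let $g$ correspond to $\omega_{0}$. Testing
the difference of the equations for $w_{s}$ and $u$ with $\phi$, we get
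\[
(\omega(s)-\omega_{0})\int w_{s}\phi=\int\big\{g(w_{s})-g(u)-g'(u)(w_{s}-u)\big\}\phi .
\]
For $1<p\le2$ and $w\ge0$ we have $|w^{p}-u^{p}-pu^{p-1}(w-u)|\le Cu^{p-2}(w-u)^{2}$. Since
$|\phi|\le Cu$, the integrand on the right is bounded by $C(w_{s}-u)^{2}$. Moreover,
$(w_{s}-u)/s\to\phi$ uniformly and in $L^{2}$. Thus we may divide by $s^{2}$ and pass to the
limit. By Theorem \ref{thm-cubic} and \eqref{uphi},
\begin{equation}\label{fold}
\omega(s)=\omega_{0}-cs^{2}+o(s^{2}),\qquad c:=-\frac{\int g''(u)\phi^{3}}{2\int u\phi}>0 .
\end{equation}
Now $w_{s}(0)=\alpha_{0}+s+o(s)$, and $\omega(s)=\ell(w_{s}(0))$ by Theorem A (i). Hence
\[
\ell(\alpha)=\ell(\alpha_{0})-c(\alpha-\alpha_{0})^{2}+o\big((\alpha-\alpha_{0})^{2}\big).
\]

\smallskip
\noindent{\bf Step 3.} The function $\ell$ tends to $0$ at both ends, so it attains its maximum
$\omega_{*}$ at some $\alpha_{*}$. It has no other critical point, since a local minimum would
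lie between two strict local maxima, contrary to Step 2. Thus $\ell'>0$ on $(0,\alpha_{*})$ and
$\ell'<0$ on $(\alpha_{*},\infty)$. All the claims now follow from Theorem A and \eqref{fold}.
\end{proof}

\section{Proof of Theorem \ref{thm-gs}}\label{sec-gs}

\begin{proof}[Proof of Theorem \ref{thm-gs}]
Let $0<\omega\le\omega_{c}$. A ground state exists, and after a phase rotation and a translation
every ground state is a positive radial solution
\cite[Theorems 1.1, 1.2 and Remark 1.1]{AIKN}. In particular, $\omega_{c}\le\omega_{*}$. A ground
state minimizes the action on a manifold of codimension one, so its Morse index is at most one.
If $\omega<\omega_{*}$, it therefore coincides with $u_{\omega}^{-}$.

It remains to show that the solution $u$ at $\omega=\omega_{*}$ is not a ground state. Consider
the curve $w_{s}$ of Section \ref{sec-count}. Since
$\mathcal{S}_{\omega_{*}}'(w_{s})=(\omega_{*}-\omega(s))w_{s}$, it follows from \eqref{fold} that
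\[
\mathcal{N}_{\omega_{*}}(w_{s})=O(s^{2}),\qquad
\frac{d}{ds}\mathcal{S}_{\omega_{*}}(w_{s})=cs^{2}\int u\phi+o(s^{2}).
\]
The second derivative of $\tau\mapsto\mathcal{S}_{\omega_{*}}(\tau u)$ at $\tau=1$ is
$-\int mu^{2}\ne0$. Hence there is $\tau_{s}=1+O(s^{2})$ with
$\mathcal{N}_{\omega_{*}}(\tau_{s}w_{s})=0$, and
\[
\mathcal{S}_{\omega_{*}}(\tau_{s}w_{s})=\mathcal{S}_{\omega_{*}}(w_{s})+O(s^{4})
=\mathcal{S}_{\omega_{*}}(u)+\frac{c}{3}s^{3}\int u\phi+o(s^{3}).
\]
By \eqref{uphi}, this is smaller than $\mathcal{S}_{\omega_{*}}(u)$ for small $s>0$. Thus $u$ is
not a ground state, and $\omega_{c}<\omega_{*}$.
\end{proof}

\section{Proof of Proposition \ref{prop-bar}}\label{sec-bar}

\subsection{Preliminaries}

We may assume that $n$ is negative somewhere. By Lemma \ref{lem-phi}, $n$ then has a largest
zero $T$, and $T<T_{0}$. All points where $n<0$ lie in $(-\infty,T)$. From now on we work on
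$(-\infty,T]$, where
\begin{equation}\label{range}
0<f<1,\qquad 0<y<1,\qquad 0<\e\le2y,\qquad J>0 .
\end{equation}
Since $\dot n(T)\ge0$, the equation \eqref{eq-n} shows that $z(T)\ge f(T)>0$.

\begin{lemma}\label{lem-comp}
Let $F$ be of class $C^{1}$ and $\lambda$ be continuous on $(-\infty,\tau]$. Assume that
$\dot F\ge\lambda F$ wherever $F<0$, and that $F(t)\exp\int_{t}^{\tau}\lambda\to0$ as
$t\to-\infty$. Then $F\ge0$.
\end{lemma}

\begin{proof}
The function $F(t)\exp\int_{t}^{\tau}\lambda$ is nondecreasing wherever it is negative. If it
took a negative value, it would not exceed that value at any earlier time.
\end{proof}

The condition at $-\infty$ holds, in particular, if $F$ is bounded and $\lambda$ has a negative
limit there.

\begin{lemma}\label{lem-z}
On $(-\infty,T]$ we have $z\ge0$,
\[
Z:=J-5f(3y-\e)+z(7-6y+5\e)\ge0,\qquad\mbox{and}\qquad 4z\le5(1-3V).
\]
\end{lemma}

\begin{proof}
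{\bf Step 1.} Put $\sigma:=3y-\e-z$ and $Z_{1}:=J-5f\sigma$. By \eqref{sys},
\begin{equation}\label{z1}
\dot z=(y-z-6\e)z-Z_{1}.
\end{equation}
Suppose that $z$ is negative somewhere. The coefficient $y-z-6\e$ is integrable at $-\infty$,
and $z\to0$ there. By Lemma \ref{lem-comp}, there is a point at which $z<0$ and $Z_{1}>0$.
After that point, \eqref{z1} keeps $z$ negative as long as $Z_{1}\ge0$. At a point where
$Z_{1}=0$ and $z<0$ we have $\sigma=J/(5f)>0$, and \eqref{sys} and \eqref{eq-J} give
\[
\dot Z_{1}\ge5f\big\{6y^{2}-4y\e+2\e^{2}-2(1+y)z\big\}-5\e z\sigma>0 .
\]
Hence $Z_{1}$ stays positive and $z$ stays negative up to $T$. This contradicts $z(T)>0$.

\smallskip
\noindent{\bf Step 2.} The equation for $z$ can also be written as
\begin{equation}\label{z2}
\dot z=(2-z-\e)z-Z .
\end{equation}
Using this, \eqref{sys} and \eqref{eq-J}, we obtain
\[
\dot Z\ge(2y-5-z-5\e)Z+(2y-\e)J+5\e f(y+\e)+z\big\{y+3y^{2}+\e(28-19y+11z+5\e)\big\}.
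\]
The last three terms are nonnegative by \eqref{range} and Step 1. Lemma \ref{lem-comp} gives
$Z\ge0$.

\smallskip
\noindent{\bf Step 3.} Put $F:=5(1-3V)-4z$. By \eqref{eq-V} and \eqref{z2},
\[
\dot F=-(3f+z+\e)F+12yz+5\e(1-3V)^{2}+4Z .
\]
Lemma \ref{lem-comp} gives $F\ge0$.
\end{proof}

We now compute the derivative of the function $B$ in \eqref{def-B}. Put
\[
v:=\frac{bz+f(9f-4)}{K},\qquad h:=\frac{28y^{2}f}{K},
\]
so that $B=K(v-V)$. Since $22y\le K$ for $0\le y\le1$, we have
\begin{equation}\label{h}
0\le h\le\frac97yf .
\end{equation}
It follows from \eqref{sys} and \eqref{eq-V} that
\begin{equation}\label{eq-B}
\dot B=(h-3f-z)B-S-\e R,
\end{equation}
where
\begin{align*}
S&:=bJ+4\e\kappa-y(16+10y)\kappa+28y^{2}f(3+v),\\
R&:=30f^{2}+z(24+18f-6z-14yV)+KV(1-3V).
\end{align*}
The function $S$ depends on $u$ only. Its main property is the following.

\begin{lemma}\label{lem-S}
At every zero of $S$ in $(-\infty,T]$ we have $\dot S>0$.
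\end{lemma}

We prove Lemma \ref{lem-S} in Appendix \ref{app}.

\subsection{The barrier}

\begin{proof}[Proof of Proposition \ref{prop-bar}]
By \eqref{range} and Lemma \ref{lem-z}, only the bound on $B$ remains to be shown. By
Lemma \ref{lem-S}, there is $T_{1}\in[-\infty,T]$ such that $S<0$ on $(-\infty,T_{1})$ and $S>0$
on $(T_{1},T)$. Either interval may be empty.

\smallskip
\noindent{\bf Step 1.} We show that $F:=B+7\e\ge0$ on $(-\infty,T_{1}]$. By \eqref{eq-B} and
\eqref{sys},
\begin{equation}\label{eq-F}
\dot F\ge(h-3f-z)F+\e\big\{7+28f+14z-7h-R\big\}
\end{equation}
on this interval. Consider a point where $F<0$. There $B<0$, and $V\le\frac13-\frac4{15}z$ gives
\[
(14-6y)z\le\Big(b+\frac{4}{15}K\Big)z\le\frac{K}{3}-f(9f-4)=14y-\frac{20}{3}y^{2}.
\]
Thus $z\le y$. In particular $14yz<K$, and so, whatever the sign of $V$,
\[
KV(1-3V)-14yzV\le\frac{K}{12}\le\frac{11}{6}.
\]
Using also \eqref{h} and $10z-6z^{2}\le2z+\frac83$, we get
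\[
R+7h-14z\le30f^{2}+27yf+2y+\frac92\le30f+2y+\frac92=28f+\frac{13}{2}.
\]
Hence the last term in \eqref{eq-F} is positive wherever $F<0$, and Lemma \ref{lem-comp} gives
$F\ge0$.

\smallskip
\noindent{\bf Step 2.} Let $t_{0}\in(T_{1},T)$ satisfy $n(t_{0})<0$. We show that
$B(t_{0})>0$. Let $t_{1}\le T$ be the first zero of $n$ after $t_{0}$. On $[t_{0},t_{1}]$,
Lemma \ref{lem-z} gives $0\le V\le\frac13$ and $0\le z\le\frac54$, so $R\ge0$. By \eqref{eq-B},
\[
\dot B\le(h-3f-z)B\quad\mbox{on $[t_{0},t_{1}]$}.
\]
At $t_{1}$ we have $V=0$ and $\dot n\ge0$. Hence $z\ge f$ by \eqref{eq-n}, and
$B(t_{1})\ge15f(t_{1})^{2}>0$. The differential inequality then forces $B(t_{0})>0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-S}}\label{app}

We work at a zero of $S$ in $(-\infty,T]$. We use only \eqref{range}, \eqref{h}, $z\ge0$ and
$Z\ge0$. All decimal numbers below are exact.

\smallskip
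\noindent{\bf Step 1.} We compute $\dot S$. Put $R_{0}:=30f^{2}+z(24+18f-6z-14yv)$. By
\eqref{sys},
\[
\dot v=f-z-v(3f+z)-\frac{S+\e R_{0}}{K}.
\]
Differentiating $S$, and using \eqref{sys}, \eqref{eq-J} and $S=0$, we obtain
\begin{equation}\label{flux}
\begin{split}
\dot S&\ge(10+8y+16y^{2}-4\e)J-yP\kappa\\
&\quad+\e\Big\{4\kappa(1+3y+\e)+28y^{2}f(3+v)-hR_{0}\Big\}\\
&\quad+\e z\Big\{6J+20(1+y)\kappa+28y(3y-2)(3+v)\Big\},
\end{split}
\end{equation}
where $P:=16+6y+56y^{2}$. We split the first coefficient as
\[
10+8y+16y^{2}-4\e=(\mu-\e)b+(\nu+6f\e),
\]
\[
\mu:=\frac{5+7y+12y^{2}+6y^{3}}{5},\qquad \nu:=\frac{2y^{2}+12y^{3}+36y^{4}}{5}.
\]
In the term $(\mu-\e)bJ$ we use $S=0$, which reads $bJ=y(N_{0}f+N_{1}z)-4\e\kappa$ with
\[
KN_{0}=1200-650y+952y^{2}-490y^{3},\qquad KN_{1}=240-130y+560y^{2}-98y^{3}.
\]
In the term $(\nu+6f\e)J$ we use $Z\ge0$, that is, $J\ge5f(3y-\e)-z(7-6y+5\e)$. Recalling that
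$\kappa=5f+z$ and $28y^{2}fv=h\{bz+f(9f-4)\}$, we deduce from \eqref{flux} that
\begin{equation}\label{flux2}
\dot S\ge fE_{0}+zE_{1},
\end{equation}
where
\begin{align*}
E_{0}&:=A_{0}+\e\big\{yf(42+20y-16y^{2})-52y^{4}-2bh\big\}+(10+30y)\e^{2},\\
E_{1}&:=A_{1}+\e\big\{f(58-41.6y+52.8y^{2}+36y^{3})+20(1+y)z+6J\\
&\hspace{7em}+\gamma v-h(16+6f-6z)\big\}+(30y-22)\e^{2},
\end{align*}
$\gamma:=28y(3y-2)+14yh$, and
\begin{align*}
A_{0}&:=\mu yN_{0}+15y\nu-5yP
=\frac{4y^{2}}{5K}\big(725-2185y+1316y^{2}+651y^{3}+273y^{4}+210y^{5}\big),\\
A_{1}&:=\mu yN_{1}-(7-6y)\nu-yP
=\frac{y^{2}}{5K}\big(370-1070y+302y^{2}+6030y^{3}+924y^{4}+924y^{5}\big).
\end{align*}

\smallskip
\noindent{\bf Step 2.} We show that $E_{0}>0$. By \eqref{h}, $2bh\le26yf$. Hence
\[
E_{0}\ge A_{0}-52y^{4}\e+40y\e^{2}\ge A_{0}-17y^{7}.
\]
Since $K\le22$, we have $\frac{85}{4}Ky^{5}\le273y^{4}+210y^{5}$. Together with
$y^{3}\ge y^{2}-\frac14y$, this gives
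\[
\frac{5K}{4y^{2}}\big(A_{0}-17y^{7}\big)\ge725-2185y+1316y^{2}+651y^{3}\ge725-2348y+1967y^{2}.
\]
The last polynomial is positive, because $2348^{2}<4\cdot725\cdot1967$.

\smallskip
\noindent{\bf Step 3.} We show that $E_{1}>0$. The polynomial $370-1070y+6030y^{3}$ is positive
on $[0,\frac13]$ and increasing on $[\frac13,1]$, so $A_{1}>0$. Next, we have
$-\frac{28}{3}\le\gamma\le32$, $0<b/K\le\frac23$ and $-\frac4{15}\le(9f-4)/K\le\frac13$. Hence
\[
\gamma v\ge-7z-9f .
\]
Moreover, \eqref{h} and $\e\le2y$ give
\[
h(16+6f-6z)\le29yf,\qquad (30y-22)\e^{2}\ge-22f\e^{2}\ge-44yf\e .
\]
Using $y^{3}\ge y^{2}-\frac14y$ once more, we conclude that
\[
E_{1}\ge\e f\big(49-114.6y+52.8y^{2}+36y^{3}\big)\ge\e f\big(49-123.6y+88.8y^{2}\big)>0,
\]
because $123.6^{2}<4\cdot49\cdot88.8$.

Since $f>0$ and $z\ge0$, the inequality \eqref{flux2} yields $\dot S>0$. \qed

\end{document}
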